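\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\renewcommand\theenumi{\roman{enumi}}
\renewcommand\labelenumi{\textup{(\theenumi)}}
\let\sub\subseteq
\newcommand\Ded{\textup{DCTC}}
\newcommand\oo[2]{{\,]#1,#2[\,}}
\newcommand\oc[2]{{\,]#1,#2]\,}}
\newcommand\cc[2]{{\,[#1,#2]\,}}

\title{Quasi-cell decomposition, fiber by fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Schoutens, every definable subset of the plane in an o-minimalistic structure decomposes into quasi-cells. We give a short proof from the two axiom schemes of $\Ded$, definable completeness and type completeness. It replaces the topological boundary of the set by the boundaries of its vertical fibers, and so does without arcs, frontiers and dimension theory. The same ideas give the Monotonicity Theorem and Schoutens' Euler characteristic criterion for an ultraproduct to be o-minimal.
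\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An ultraproduct of o-minimal structures may define infinite discrete sets, and then finite cell decomposition fails. What is left of it? Schoutens \cite{Sch} asked this for \emph{o-minimalistic} structures, those satisfying every sentence that is true in all o-minimal structures of their language. His answer is the Quasi-Cell Decomposition Theorem \cite[Theorem 9.3]{Sch}: a definable subset of the plane can be partitioned into pieces that are locally cells, in such a way that the pieces of each dimension have a definable union of that dimension. This is the culmination of the structure theory in \cite{Sch}, and we take it as the main theorem of that paper. We reprove it as Theorem~\ref{T:plane}, for all models of the weaker theory $\Ded$, quoting no earlier result. Like the original, our theorem concerns the plane only.

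The proof in \cite{Sch} treats curves first, and then open sets by way of their topological boundaries. For this it develops, besides monotonicity, a theorem on projections of discrete sets, a fiberwise test for having interior, an ordering of the arcs at a point, the nodes of a curve, and the dimension inequality for frontiers \cite[\S\S4--8]{Sch}. Later work gives finite partitions of a different kind, in all arities: into multi-cells over a field \cite{For}, and into quasi-special submanifolds in general \cite{Fuj,FKK}. The latter again rests on dimension theory, and on a monotonicity theorem proved by a case analysis of local extrema \cite[\S2]{FKK}.

We use instead the set $B$ formed by the boundaries of the vertical fibers of the given set. The fibers of $B$ are discrete from the outset, so there is nothing to prove about its dimension. Away from a discrete set of vertical lines, each point of $B$ moves continuously, and so does the next point above it (Proposition~\ref{P:regular}). Following these two points to the left and right sweeps out a graph and a band. These are the quasi-cells, and one construction produces them for sets of every dimension. The only input about maps is that a definable map is continuous on some interval (Lemma~\ref{L:ctu}).

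The ingredients have precedents. The proof of Lemma~\ref{L:ctu} is, as I recall it, the o-minimal argument of Peterzil and Starchenko presented in \cite{Spe}; I only observe that it needs minima rather than finiteness. Fiberwise boundaries come from the proof of o-minimal cell decomposition (\cite{KPS}, \cite[Chapt.~3]{vdD}), and they occur in passing in \cite[Remark 9.5]{Sch}. Selecting the least bad point of a fiber, together with its neighbors, is the method of the Finiteness Lemma in \cite[Chapt.~3]{vdD} and of \cite[Proposition 8.8]{Sch}. Taking the union of all cells through a point is from \cite[Corollary 8.17]{Sch}. The contribution here is to arrange these so that the intermediate theory is not needed.

One step has no counterpart in \cite{Sch}. The maps defining a quasi-cell must be definable on every open interval in their domain. The argument for \cite[Lemma 8.16]{Sch} gives this on closed subintervals, but I do not see how it covers an interval with an endpoint outside the domain. We settle that case in \S\ref{s:end}; a reader content with closed subintervals may skip that section. Finally, \S\ref{s:euler} applies the same notion of regular point to the o-minimality criterion \cite[Theorem 12.19]{Sch}.

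\subsection*{Notations and conventions}
The structure $\mathcal M$ expands a dense linear order without endpoints, and parameters are allowed unless we write $\emptyset$-definable. We put $M_\infty:=M\cup\{\pm\infty\}$. An \emph{interval}, without qualification, is a set $\oo ab$ with $a<b$ in $M_\infty$. We give $M$ the order topology and make $\pm\infty$ \emph{isolated} points of $M_\infty$. The boundary of $Y\sub M$ is $\partial Y$, and the fiber of $X\sub M^{n+1}$ over $x\in M^n$ is $X_x$. \emph{Monotone} means constant, strictly increasing or strictly decreasing. A set \emph{decides} $Y$ if it is contained in $Y$ or disjoint from $Y$.

\section{The theory $\Ded$}

\begin{definition}
The structure $\mathcal M$ is a model of $\Ded$ if every definable $Y\sub M$ satisfies the following two conditions.
\begin{itemize}
\item[(DC)] $Y$ has an infimum and a supremum in $M_\infty$.
\item[(TC)] For each $a<\infty$ in $M_\infty$, some interval $\oo ab$ decides $Y$; and for each $a>-\infty$, some interval $\oo ba$ does.
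\end{itemize}
\end{definition}

Both schemes are first-order and hold in o-minimal structures, whence in o-minimalistic ones. From now on, $\mathcal M$ is a model of $\Ded$.

\begin{lemma}\label{L:one}
Let $Y\sub M$ be definable.
\begin{enumerate}
\item\label{i:disc} If $Y$ contains no interval, then it is discrete, closed and bounded, and it has a minimum and a maximum unless it is empty.
\item\label{i:shrink} Every interval has a subinterval deciding $Y$. Hence $\partial Y$ is discrete.
\item\label{i:conn} A locally constant definable map on an interval is constant. Hence an interval disjoint from $\partial Y$ decides $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
In \eqref{i:disc}, the intervals given by (TC) all miss $Y$. So $Y$ is bounded and has no accumulation point, and the bounds given by (DC) are attained. For \eqref{i:shrink}, apply (TC) at an endpoint; an interval deciding $Y$ misses $\partial Y$, so \eqref{i:disc} applies to $\partial Y$. For \eqref{i:conn}, take $x<y$ in the interval, and let $s$ be the supremum of those $t\in\cc xy$ for which the map is constant on $\cc xt$. Being constant near $s$, the map is constant on $\cc xt$ for some $t>s$. Hence $s=y$, and the values at $x$ and $y$ agree.
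\end{proof}

By \eqref{i:disc}, each element of a discrete definable subset of $M$ has an immediate successor in it, unless it is the maximum, and similarly for predecessors. By \eqref{i:conn}, a continuous definable map from an interval to $M_\infty$ is either $M$-valued or constant.

\section{Definable maps}

\begin{lemma}\label{L:ctu}
A definable map $f\colon I\to M_\infty$ on an interval $I$ is monotone and continuous on some subinterval.
\end{lemma}

\begin{proof}
By (TC), for each $x\in I$ there is a relation $\diamond$ among $<$, $=$, $>$ such that $f(x)\diamond f(y)$ for all $y$ in some interval $\oo xz\sub I$. Shrinking $I=\oo ab$, we may assume that $\diamond$ does not depend on $x$. Let $r(x)>x$ be the supremum of these $z$. It suffices, for monotonicity, to find an interval $J\sub I$ on which $r\geq\sup J$, since then $f(x)\diamond f(y)$ for all $x<y$ in $J$. Consider
\[
R:=\{x\in I : r(y)<r(x)\text{ for all }y\in\oo ax\}.
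\]
If $R$ contains an interval $K$, then $r$ increases on $K$, and $J:=K\cap\oo x{r(x)}$ works for any $x\in K$. If not, then $R$ misses $\oc ac$ for some $c\in I$. The non-empty set $\{x\in\oc ac : r(x)\geq r(c)\}$ then has no minimum, as a minimum would lie in $R$. So it contains an interval $J$, on which $r\geq r(c)>c\geq\sup J$.

If $f$ is constant on $J$, we are done. Otherwise $f(J)$ is a subset of $M$ without minimum, so it contains an interval $\oo{f(p)}{f(q)}$ with $p,q\in J$. Between $p$ and $q$, the map $f$ is a monotone bijection of intervals, whence continuous.
\end{proof}

We record the following consequence, although we will not need it.

\begin{theorem}[Monotonicity]
For every definable map $f\colon Y\to M$ with $Y\sub M$, there is a discrete definable set $E\sub M$ such that $f$ is monotone and continuous on every interval contained in $Y\setminus E$.
\end{theorem}

\begin{proof}
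Let $E$ consist of the points of $Y$ having no neighborhood on which $f$ is defined, monotone and continuous. By Lemma~\ref{L:ctu}, it contains no interval. On an interval in $Y\setminus E$, the kind of monotonicity is locally constant, whence constant. The supremum argument of Lemma~\ref{L:one}\eqref{i:conn} then shows that $f$ is monotone of that kind on the whole interval.
\end{proof}

\section{Sheets}

Fix a definable set $X\sub M^2$, and put
\[
B_x:=\partial(X_x)\cup\{-\infty\},\qquad B:=\{(x,b): x\in M,\ b\in B_x\}.
\]
For $b\in B_x$, let $\sigma_x(b)$ be the next element of $B_x$, or $\infty$ if there is none. We call $\oo b{\sigma_x(b)}$ a \emph{gap} of $B_x$. By Lemma~\ref{L:one}, the gaps and the points of $\partial(X_x)$ partition $M$, and each of them decides $X_x$. If $f$ is a map with graph in $B$, we write $\sigma f$ for the map $x\mapsto\sigma_x(f(x))$. The \emph{band} of $f$ is the set of all $(x,y)$ with $f(x)<y<\sigma f(x)$.

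\begin{definition}\label{D:regular}
A point $(a,b)\in B$ is \emph{regular} if there are an interval $I\ni a$ and a set $J\ni b$, which is either an interval or $\{-\infty\}$, such that:
\begin{itemize}
\item[(R1)] $B_x\cap J$ is a single point $f(x)$, for each $x\in I$;
\item[(R2)] $f$ and $\sigma f$ are continuous on $I$;
\item[(R3)] the graph of $f$ and the band of $f$ each decide $X$.
\end{itemize}
\end{definition}

This is a first-order condition on $(a,b)$, so the set $D$ of all $a\in M$ over which $B$ has an irregular point is definable.

\begin{proposition}\label{P:regular}
The set $D$ is discrete and closed.
\end{proposition}

\begin{proof}
If not, $D$ contains an interval $I$. For $x\in I$, let $f(x)$ be the least $b\in B_x$ such that $(x,b)$ is irregular. By Lemmas~\ref{L:ctu} and \ref{L:one}\eqref{i:shrink}, we may shrink $I$ so that $f$ satisfies (R2) and (R3). If $f$ is constantly $-\infty$, then (R1) holds with $J=\{-\infty\}$, a contradiction.

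Otherwise $f$ is $M$-valued. Shrinking $I$ again, we may assume that the predecessor $e(x)$ of $f(x)$ in $B_x$ is continuous too. Take $a\in I$ and $c,d\in M$ with
\[
e(a)<c<f(a)<d<\sigma f(a).
\]
These inequalities persist on an interval around $a$, and there (R1) holds with $J=\oo cd$. So $(a,f(a))$ is regular, again a contradiction.
\end{proof}

A \emph{sheet} is a continuous definable map with graph in $B$ whose domain is an interval disjoint from $D$. We identify it with its graph.

\begin{lemma}\label{L:sheet}
Sheets have the following properties.
\begin{enumerate}
\item\label{i:exist} Every point of $B$ over $M\setminus D$ lies on a sheet.
\item\label{i:glue} The union of two intersecting sheets is a sheet.
\item\label{i:succ} If $f$ is a sheet, then $\sigma f$ is a sheet or is constantly $\infty$, and the graph and the band of $f$ each decide $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
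A point $(a,b)\in B$ with $a\notin D$ is regular and $D$ is closed, which gives \eqref{i:exist}. By continuity, any sheet through $(a,b)$ coincides near $a$ with the map in (R1). So the set where two sheets agree is open, and it is also closed in their common domain. By Lemma~\ref{L:one}\eqref{i:conn}, it is empty or the whole common domain, proving \eqref{i:glue}. For the same reason every sheet satisfies (R2) and (R3) locally, and then globally by Lemma~\ref{L:one}\eqref{i:conn}. This gives \eqref{i:succ}.
\end{proof}

\section{Planar cell decomposition}

We recall the definitions from \cite[\S\S8--9]{Sch}. Let $V\sub M$ be non-empty, open and convex, but not necessarily definable. A map on $V$ is \emph{locally definable} if it is definable on every interval contained in $V$. The \emph{quasi-cells} in $M^2$ are the following sets.
\begin{itemize}
\item In dimension $0$: the points.
\item In dimension $1$: the vertical cells $\{a\}\times I$, with $I$ an interval, and the graphs of continuous, locally definable maps $V\to M$.
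\item In dimension $2$: the regions $\{(x,y): x\in V,\ F(x)<y<G(x)\}$, where $F<G$ are continuous, locally definable maps on $V$, each of them $M$-valued or an infinite constant.
\end{itemize}
A non-empty subset of $M^2$ has dimension $0$ if it is discrete, $2$ if it has interior, and $1$ otherwise. A \emph{quasi-cell decomposition} of $X$ is a partition of $X$ into quasi-cells such that, for each $e$, the union $X^{(e)}$ of the $e$-dimensional ones is definable and has dimension at most $e$.

\begin{theorem}[Quasi-Cell Decomposition]\label{T:plane}
In a model of $\Ded$, and in particular in an o-minimalistic structure, every definable $X\sub M^2$ has a quasi-cell decomposition.
\end{theorem}

\begin{proof}
Call two points of $B$ over $M\setminus D$ \emph{linked} if some sheet passes through both. By Lemma~\ref{L:sheet}, this is an equivalence relation. The class of a point is the union of all sheets through that point, so it is the graph of a continuous map $F$ on an open convex set $V$. Moreover, $\sigma F$ is continuous, and the graph and the band of $F$ each decide $X$.

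Take as pieces the bands of all these maps $F$, the graphs of those that are not constantly $-\infty$, and, on each vertical line over a point $a\in D$, the gaps of $B_a$ and the points of $\partial(X_a)$. On every vertical line $\{x\}\times M$, the pieces cut out each gap of $B_x$ and each point of $\partial(X_x)$ exactly once. So they partition $M^2$, and those contained in $X$ partition $X$. For this partition,
\[
X^{(0)}=X\cap B\cap(D\times M),\qquad X^{(2)}=X\setminus\bigl(B\cup(D\times M)\bigr),
\]
and $X^{(1)}$ is the rest of $X$. All three sets are definable. The set $X^{(0)}$ is discrete, because $D$ and the fibers of $B$ are. The set $X^{(1)}$ has no interior, because its fibers over $M\setminus D$ are discrete.

It remains to see that each $F$, and with it $\sigma F$, is locally definable. Any two points on the graph of $F$ lie on a common sheet, so $F$ is definable on every closed interval $\cc x{x'}\sub V$.

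To pass to open intervals, we use the equivalence relation $\approx$ of Proposition~\ref{P:end} below, and carry out the construction with only those sheets whose domain lies in a single $\approx$-class. Since the $\approx$-classes are open, these sheets still satisfy Lemma~\ref{L:sheet}. So all of the above remains true, and now each $V$ lies in a single $\approx$-class. Given $\oo uv\sub V$, the proposition provides a sheet with domain $\oo uz\sub\oo uv$ that meets the graph of $F$, and hence is part of it. Thus $F$ is definable on $\oo uz$, likewise on some $\oo{z'}v$, and also on the closed interval between $z$ and $z'$. So it is definable on $\oo uv$.
\end{proof}

\section{Endpoints}\label{s:end}

For $x,x'\in M\setminus D$, write $x\approx x'$ if the intervals meeting $B_x$ in a finite set are the same as those meeting $B_{x'}$ in a finite set. This is an equivalence relation, which need not be definable. To study it, we need a uniform version of (TC).

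\begin{lemma}\label{L:unif}
Let $a\in M$, and let $(Y_c)_{c\in B_a}$ be a definable family of subsets of $M$. For each $u<\infty$, some interval $\oo uz$ decides all $Y_c$ at once. The same holds to the left of each $u>-\infty$.
\end{lemma}

\begin{proof}
Otherwise there is a least $c\in B_a$ such that no $\oo uz$ decides all $Y_{c'}$ with $c'\leq c$. Take an interval $\oo uz$ that works for the predecessor of $c$, or any such interval if $c=-\infty$. By (TC) we can shrink it to decide $Y_c$ as well, a contradiction.
\end{proof}

\begin{proposition}\label{P:end}
The $\approx$-classes are open. If $\oo uv$ lies in a single $\approx$-class, then there is a $z\in\oo uv$ such that every point of $B$ over $\oo uz$ lies on a sheet with domain $\oo uz$. The symmetric statement holds at $v$.
\end{proposition}

\begin{proof}
Let $a\notin D$, $b\in B_a$ and $b':=\sigma_a(b)$. We claim that for all $t$ near $a$:
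\begin{itemize}
\item[(a)] $B_t$ has at most two points in $\oo b{b'}$;
\item[(b)] if $b'\neq\infty$, then $B_t$ meets $\oo b{\sigma_a(b')}$.
\end{itemize}
Indeed, let $f$ be a sheet through $(a,b)$. Then $\sigma f$ is a sheet through $(a,b')$ or is constantly $\infty$, and its continuity gives (b). By (R1), no point of $B_t$ lies strictly between $b$ and $f(t)$, or strictly between $\sigma f(t)$ and $b'$. So only $f(t)$ and $\sigma f(t)$ can lie in $B_t\cap\oo b{b'}$, which gives (a).

By Lemma~\ref{L:unif}, applied on both sides of $a$, one neighborhood of $a$ in $M\setminus D$ serves for all $b\in B_a$. Let $t$ belong to it. An interval containing finitely many points of $B_a$ meets finitely many gaps of $B_a$, so it contains finitely many points of $B_t$ by (a). An interval containing infinitely many points of $B_a$ contains infinitely many disjoint intervals of the form in (b), whence infinitely many points of $B_t$. So $t\approx a$, and the classes are open.

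For the second assertion, fix $a\in\oo uv$. By Lemma~\ref{L:unif}, choose $z\in\oo uv$ so that $\oo uz$ decides $Y_c:=\{x: c\in B_x\}$ for every $c\in B_a$. Let $t\in\oo uz$ and $y\in B_t$, and let $c$ be the largest element of $B_a$ with $c\leq y$. For $x\in\oo uz$, let $f(x)$ be the largest element of $B_x$ with $f(x)\leq c$.

Then $f$ is a sheet. If $\oo uz\sub Y_c$, it is constant. Otherwise, for any $x\in\oo uz$, a sheet $g$ through $(x,f(x))$ satisfies $g<c<\sigma g$ at $x$, whence near $x$, so that $f=g$ near $x$.

Finally, the points of $B_t$ strictly between $f(t)$ and $y$ lie strictly between $c$ and $y$, where $B_a$ has no points. As $t\approx a$, there are only finitely many of them. So $y=\sigma^kf(t)$ for some $k\in\mathbb N$, and $\sigma^kf$ is the required sheet by Lemma~\ref{L:sheet}\eqref{i:succ}. The argument at $v$ is the same.
\end{proof}

\section{The Euler o-minimality criterion}\label{s:euler}

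Nothing above depends on this section. Here we use standard facts about o-minimal structures \cite[Chapts.~3 and 4]{vdD}: cell decomposition holds; cells are definably connected; the frontier $\bar C\setminus C$ of a cell has smaller dimension than $C$; and the Euler characteristic $\chi$ is additive, with value $(-1)^d$ on a $d$-dimensional cell. As in \cite{Sch}, the idea is that $\chi$ counts cells of equal dimension. We do not need quasi-cell decomposition in higher arities, which is invoked there.

\begin{theorem}[Euler O-minimality Criterion]
Let $\mathcal M$ be an ultraproduct of o-minimal structures $\mathcal M_i$. If, for each formula $\varphi$ without parameters, the integers $\chi(\varphi(\mathcal M_i))$ are bounded independently of $i$, then $\mathcal M$ is o-minimal.
\end{theorem}

\begin{proof}
We use \L o\'s' Theorem to pass between a $\emptyset$-definable set in $\mathcal M$ and the sets given by the same formula in almost all $\mathcal M_i$. This preserves being a cell, and it assigns a dimension to the set. We show by induction on $n$ that every $\emptyset$-definable subset of $M^n$ is a finite disjoint union of $\emptyset$-definable cells. Taking fibers then gives o-minimality. The case $n=0$ is trivial.

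Let $X\sub M^{n+1}$ be $\emptyset$-definable, and define $B_x$ for $x\in M^n$ as before. We partition $X\cap(Z\times M)$, for each $\emptyset$-definable $Z\sub M^n$, by induction on $\dim Z$. Read Definition~\ref{D:regular} with $I$ the intersection of $Z$ and an open box, and let $Z'$ be the set of points of $Z$ over which all points of $B$ are regular. In $\mathcal M_i$, take a cell decomposition compatible with $X$, $Z\times M$ and $B\cap M^{n+1}$. A point of $Z$ lying in the frontier of no base cell contained in $Z$ has a neighborhood in $Z$ inside its own cell, so it belongs to $Z'$. Hence $\dim(Z\setminus Z')<\dim Z$, and the inner induction takes care of $Z\setminus Z'$.

By the outer induction, $Z'$ is a finite disjoint union of $\emptyset$-definable cells. Let $C$ be one of them. In $\mathcal M_i$ the sets $B_x$ are finite. Applying (R1) and (R2) repeatedly, starting from $-\infty$, we see that the size of $\partial(X_x)$ is locally constant on $C$, whence a constant $k_i$, and that its points vary continuously. So $B\cap(C\times M)$ consists of $k_i$ cells of dimension $\dim C$, and has Euler characteristic $\pm k_i$. By hypothesis the $k_i$ are bounded, so almost all equal some $k$. In $\mathcal M$, these $k$ graphs and the $k+1$ bands they determine are $\emptyset$-definable cells partitioning $C\times M$, and each decides $X$ by (R3).
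\end{proof}

\end{document}
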